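```latex
\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\conv}{\mathrm{conv}}

\title[Explicit neighborly centrally symmetric polytopes]
{Can the most neighborly centrally symmetric polytopes be constructed explicitly?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linial and Novik proved that the largest neighborliness of a centrally
symmetric $d$-polytope with $2m$ vertices has order $d/(1+\log(m/d))$, and
asked for explicit polytopes attaining it. We construct such polytopes,
deterministically and in time polynomial in $m$, whenever
$m\geq 2^{d^{1/2+\delta}}$. For $m\leq d(\log d)^c$ we attain
$d/(\log(m/d))^{1+o(1)}$. The intermediate range remains open.
\end{abstract}
\maketitle

\section{Introduction}
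The subject of this paper is the following question:
{\bf Is randomness needed to build centrally symmetric polytopes that are as
neighborly as possible?}
A polytope $P$ is {\em centrally symmetric} (cs) if $P=-P$. It is then
{\em $k$-neighborly} if any $k$ vertices that include no antipodal pair are
exactly the vertices of some face. All logarithms are to base $2$.

Linial and Novik \cite{LN} showed that the largest neighborliness of a cs
$d$-polytope with $2m$ vertices is, up to an additive error of at most one,
\begin{equation}\label{LN}
\Theta\left(\frac{d}{1+\log(m/d)}\right).
\end{equation}
Their polytopes are random, and they asked for explicit ones that meet this
bound. We call a construction {\em explicit} if a deterministic algorithm
lists the vertices in time polynomial in $m$. The method of conditional
expectations attains \eqref{LN}, but it takes time $m^{O(k)}$. By
\cite{Donoho}, the problem is the same as that of constructing a matrix with
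$O(k\log(m/k))$ rows from which $\ell_1$-minimization recovers every
$k$-sparse vector in $\R^m$.

Pfeifle \cite{Pfeifle} constructed $\lfloor\sqrt d/2\rfloor$-neighborly cs
polytopes with $4d$ vertices. Barvinok, Lee and Novik \cite{BLN} constructed
$k$-neighborly ones with $2^{\Omega(d/(k^22^k))}$ vertices, and the codes of
Porat and Rothblum \cite{PR} give $2^{\Omega(d/k^2)}$. For comparison,
\eqref{LN} allows $2^{\Omega(d/k)}$ vertices. Explicit restricted isometries
reach $k=d^{2/3-o(1)}$ when $m$ is not too large; see \cite{BDFKK,KM}.

The closest earlier work is that of Berinde, Gilbert, Indyk, Karloff and
Strauss \cite{BGIKS}, who reduced the problem to the construction of lossless
expanders. With the expanders of Capalbo, Reingold, Vadhan and Wigderson
\cite{CRVW} this gives neighborliness $d/\poly(\log(m/d))$ when $m/d$ is
small, and $d/2^{\poly(\log\log m)}$ in general. For small $k$ one does better
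by composing the expanders of Guruswami, Umans and Vadhan \cite{GUV} with a
small graph found by search, but a factor polylogarithmic in $k$ is still lost.

Our first result meets \eqref{LN} for polytopes with many vertices.

\begin{theorem}\label{many}
For every $\delta\in(0,1/2)$ there are a constant $c>0$ and a deterministic
algorithm that, given $m>d$ and $1\leq k\leq cd/\log m$, outputs a
$k$-neighborly cs $d$-polytope with $2m$ vertices in time
$2^{O(k^{1+\delta})}\poly(m)$. In particular, for $m\geq2^{d^{1/2+\delta}}$
the bound \eqref{LN} is attained explicitly, up to a constant factor depending
only on $\delta$.
\end{theorem}

Thus for every $k\leq d^{1/2-\delta}$ there is an explicit $k$-neighborly cs
$d$-polytope with $2^{\Omega(d/k)}$ vertices. For $k\geq2$ this exponent is
optimal up to a constant factor. Our second result concerns polytopes with few
vertices, where it brings the power of the logarithm down to $1+o(1)$.

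\begin{theorem}\label{few}
There are an absolute constant $C$ and a deterministic algorithm with the
following property. Let $m>d$, put $t=\max\{16,\log(m/d)\}$, and suppose that
$$
k:=\left\lfloor\frac{d}{t\cdot2^{C\sqrt{\log t\,\log\log t}}}\right\rfloor\geq1 .
$$
Then the algorithm outputs a $k$-neighborly cs $d$-polytope with $2m$ vertices
in time $2^{(m/d)^{O(1)}}\poly(m)$. In particular, the construction is explicit
for $m\leq d(\log d)^c$, where $c>0$ is an absolute constant.
\end{theorem}

These theorems answer the question of Linial and Novik only in part.
Theorem~\ref{few} still loses a factor $t^{o(1)}$, and neither algorithm runs
in polynomial time when, say, $m=d^2$.

Both theorems come from new constructions of lossless expanders. Section~2
recalls how expanders produce polytopes. In Section~3 we prove
Theorem~\ref{many} by showing that losslessness passes from the symbols of an
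error-correcting code to its words. In Section~4 we prove Theorem~\ref{few} by
an iterated zig-zag construction in which each choice of a neighbor does two
jobs at once.

\section{Neighborly polytopes from lossless families}

Write $[n]=\{1,\ldots,n\}$. A family of maps $h_1,\ldots,h_D:X\to Z$ is
{\em $(K,\epsilon)$-lossless} if
$$
\frac1D\sum_{j=1}^D|h_j(S)|\geq(1-\epsilon)|S|
\quad\mbox{for all $S\subseteq X$ with $|S|\leq K$.}
$$
Equivalently, joining each $x\in X$ to the $D$ points $(j,h_j(x))$ of
$[D]\times Z$ gives a lossless expander. If $(h_j)$ is $(K,\epsilon)$-lossless
and $(g_i)$ is $(K,\epsilon')$-lossless on $Z$, then the family of all
compositions $g_i\circ h_j$ is $(K,\epsilon+\epsilon')$-lossless. The three
lemmas of this section are known; the first two are essentially from
\cite{BGIKS}. We include their short proofs.

\begin{lemma}\label{weights}
Let $h_1,\ldots,h_D$ be $(K,\epsilon)$-lossless. Let $x_1,\ldots,x_n$ be
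distinct points, $n\leq K$, with weights $w_1\geq\cdots\geq w_n\geq0$. Let
$r_i$ be the number of $j$ such that $h_j(x_i)=h_j(x_l)$ for some $l<i$. Then
$\sum_iw_ir_i\leq\epsilon D\sum_iw_i$.
\end{lemma}

\begin{proof}
For every $p\leq n$ we have
$\sum_{i\leq p}r_i=\sum_j\bigl(p-|h_j(\{x_1,\ldots,x_p\})|\bigr)\leq\epsilon Dp$.
Multiply by $w_p-w_{p+1}$, where $w_{n+1}=0$, and sum over $p$.
\end{proof}

\begin{lemma}\label{polytope}
Given a $(2k,1/8)$-lossless family $h_1,\ldots,h_D:[m]\to Z$ and an integer
$d$ with $k\leq d$ and $D|Z|\leq d<m$, one can compute in time $\poly(m)$ a
$k$-neighborly cs $d$-polytope with $2m$ vertices.
\end{lemma}

\begin{proof}
Let $A$ be the $0/1$ matrix with rows indexed by $[D]\times Z$ whose column
$x$ has its ones in the positions $(j,h_j(x))$. We first show that
\begin{equation}\label{nsp}
\|z_I\|_1\leq\tfrac13\|z\|_1\quad\mbox{whenever $Az=0$ and $|I|\leq k$,}
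\end{equation}
where $z_I$ denotes the restriction of $z$ to $I$.

Order $[m]$ by nonincreasing $|z_x|$ and cut it into consecutive blocks
$S_0,S_1,\ldots$ of size $k$, the last one possibly smaller. For $x\in S_0$ let
$r(x)$ count the $j$ for which $x$ is not the first element of its fiber under
$h_j$. For $x\notin S_0$ let $c(x)$ count the $j$ with $h_j(x)\in h_j(S_0)$.
The entries of $z$ sum to zero on each fiber, so the absolute value of the
first entry is at most the sum of the absolute values of the others. Summing
over all fibers that meet $S_0$ gives
$$
\sum_{x\in S_0}(D-r(x))|z_x|\leq
\sum_{x\in S_0}r(x)|z_x|+\sum_{x\notin S_0}c(x)|z_x| .
$$
By Lemma~\ref{weights}, $\sum_{x\in S_0}r(x)|z_x|\leq D\|z_{S_0}\|_1/8$. For
$i\geq1$, losslessness on $S_0\cup S_i$ gives $\sum_{x\in S_i}c(x)\leq Dk/4$,
and $|z_x|\leq\|z_{S_{i-1}}\|_1/k$ on $S_i$. Hence
$\frac34\|z_{S_0}\|_1\leq\frac14\|z\|_1$, which is \eqref{nsp}.

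Now choose a basis of the row space of $A$ and extend it by unit vectors to
$d$ independent rows. The kernel can only shrink, so \eqref{nsp} persists.
Let $v_1,\ldots,v_m\in\R^d$ be the columns of the new matrix, and let
$P=\conv\{\pm v_1,\ldots,\pm v_m\}$. This is a cs $d$-polytope.

Fix $I$ with $1\leq|I|\leq k$ and signs $\sigma_x$ for $x\in I$. Put
$a_x=\sigma_x/|I|$ on $I$ and $a_x=0$ elsewhere. If $z\neq0$ is in the kernel,
then $\|a+z\|_1\geq1+\|z\|_1-2\|z_I\|_1>1$. Thus $\sum a_xv_x$ has only one
representation as a convex combination of the $2m$ listed points. So the
smallest face containing it contains precisely the listed points
$\sigma_xv_x$, $x\in I$. The case $|I|=1$ shows that the $2m$ points are
distinct vertices, and the case $|I|=k$ shows that $P$ is $k$-neighborly.
\end{proof}

Lossless families on small sets can be found by search.

\begin{lemma}\label{search}
Suppose that $\epsilon D\geq1$, $\epsilon M\geq2eK$, and
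$$
\epsilon D\log\frac{\epsilon M}{eK}\geq\log\frac{4eN}{K}.
$$
Then a $(K,\epsilon)$-lossless family of $D$ maps $[N]\to[M]$ can be found
deterministically in time $(N+1)^K\poly(N,M,D)$.
\end{lemma}

\begin{proof}
Choose all values independently and uniformly. Fix a set $S$ of size
$s\leq K$ and expose its $sD$ values one at a time. Each one repeats an earlier
value of the same map with conditional probability at most $s/M$. So the
probability of more than $\epsilon Ds$ repetitions is at most
$(es/(\epsilon M))^{\epsilon Ds}$. The expected number of violating sets is
therefore at most $\sum_{s=1}^K\phi(s)^s$, where
$\phi(s)=(eN/s)(es/(\epsilon M))^{\epsilon D}$. The function $\phi$ is
nondecreasing and $\phi(K)\leq1/4$, so the sum is less than $1$.

Now fix the $ND$ values one at a time without increasing the conditional
expectation. For each $S$, the conditional distribution of the number of
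repetitions is computed in polynomial time by dynamic programming.
\end{proof}

We also use two classical constructions.
\begin{enumerate}
\item[(C)] There are constants $\gamma\in(0,1)$ and $B$, with $B$ a power of
$4$, and for every $n$ an encoding $\{0,1\}^n\to\{0,1\}^{Bn}$, computable in
time $\poly(n)$, under which distinct words differ in at least $\gamma Bn$
places. (Pad the codes of Justesen \cite{Justesen}.)
\item[(E)] For every perfect square $T$ and every integer $a\geq1$ one can
construct, in time $\poly(T,2^a)$, a $4^{9a}$-regular multigraph on $T$
vertices whose normalized adjacency matrix has norm at most $2^{-a}$ on the
vectors orthogonal to the constants. (Take the $6a$-th power of the
$8$-regular Margulis--Gabber--Galil graph, for which this norm is at most
$5\sqrt2/8$; see \cite[Theorem 8.2]{HLW}.)
\end{enumerate}

\section{Polytopes with many vertices}

Theorem~\ref{many} will follow from the next statement, in which the number of
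maps and the size of their range both have the order given by a random
construction.

\begin{theorem}\label{long}
Fix $\epsilon,\delta\in(0,1)$. For all $n\geq1$ and $K\geq2$ there is a
$(K,\epsilon)$-lossless family of $O(n)$ maps from $\{0,1\}^n$ to a set of size
$O(K)$. Any value of any of these maps can be computed deterministically in
time $2^{O(K^{1+\delta})}\poly(n)$. The implied constants depend only on
$\epsilon$ and $\delta$.
\end{theorem}

The main step is to apply a lossless family to every symbol of a codeword and
regroup the results. The regrouping is that of Alon, Edmonds and Luby
\cite{AEL}, which was used to transfer list-decoding properties in \cite{JMST}.
Coordinatewise products of expanders appear in \cite{CPT}. What matters here is
that the error does not grow with the number of symbols.

\begin{lemma}\label{words}
Let $\mathcal C\subseteq\Sigma^T$ be a code in which distinct words differ in
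at least $\gamma T$ positions. Let $g_1,\ldots,g_\Delta:\Sigma\to\Psi$ be
$(K,\eta)$-lossless. Let $E_1,\ldots,E_D$ be a partition of $[T]\times[\Delta]$
into classes of equal size. Suppose that for every $I\subseteq[T]$ with
$|I|\geq\gamma T$, all but at most $\theta D$ of the classes satisfy
\begin{equation}\label{sample}
|E_y\cap(I\times[\Delta])|\geq\tfrac\gamma2|E_y| .
\end{equation}
Then the $D$ maps $h_y(x)=(g_i(x_l))_{(l,i)\in E_y}$ form a
$(K,\,4\eta/\gamma+K\theta)$-lossless family on $\mathcal C$.
\end{lemma}

\begin{proof}
Fix $S\subseteq\mathcal C$ with $|S|\leq K$. For each position $l$, order the
symbols that occur there in words of $S$ by nonincreasing number of
occurrences. Call $(l,i)$ {\em spoiled} for $x\in S$ if $g_i(x_l)=g_i(\sigma)$
for some symbol $\sigma$ that precedes $x_l$ in this order. Apply
Lemma~\ref{weights} at each position, with the numbers of occurrences as
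weights. It shows that the total number of spoiled pairs, summed over $x\in S$,
is at most $\eta T\Delta|S|$.

Call $(x,y)\in S\times[D]$ {\em bad} if
\begin{enumerate}
\item[(i)] at least $\gamma|E_y|/4$ pairs of $E_y$ are spoiled for $x$, or
\item[(ii)] for some $x'\in S$ other than $x$, the set
$I=\{l:x_l\neq x'_l\}$ violates \eqref{sample}.
\end{enumerate}
Since $|E_y|=T\Delta/D$, at most $(4\eta/\gamma)D|S|$ pairs satisfy (i). At most
$K\theta D|S|$ pairs satisfy (ii).

Suppose that $x\neq x'$, that $h_y(x)=h_y(x')$, and that neither $(x,y)$ nor
$(x',y)$ is bad. At least $\gamma|E_y|/2$ pairs $(l,i)\in E_y$ have
$x_l\neq x'_l$. Each of them is spoiled for whichever of $x,x'$ has the later
symbol at $l$. So one of the two words satisfies (i), a contradiction. Thus
$h_y$ is injective on the words $x$ for which $(x,y)$ is not bad, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
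Put $r=\lceil18/\delta\rceil$ and $\eta=\epsilon\gamma^2/(22r)$. Let $\beta$ be
the least power of two that is at least $4B/(\gamma\eta)$. These are constants.
Let $q$ be the least power of two that is at least $K^{\delta/2}$, and let
$s=2\lceil\log(eK/\eta)\rceil$. Then $\log(\eta2^s/(eK))\geq s/2$, so
Lemma~\ref{search} provides two kinds of $(K,\eta)$-lossless families:
\begin{itemize}
\item a family $\mathcal G$ of $\beta q$ maps $\{0,1\}^{Bqs}\to\{0,1\}^s$;
\item for each $p\geq1$, a family $\mathcal H_p$ of
$\lceil(p+4)/\eta\rceil=O(p)$ maps from $\{0,1\}^p$ to a set of size
$\lceil2eK/\eta\rceil$.
\end{itemize}
We shall use $\mathcal H_p$ only for $p=O(qs)$. All the searches then take time
$2^{O(Kqs)}=2^{O(K^{1+\delta})}$.

Let $n$ be a multiple of $qs$. Encode a word of length $n$ by (C) and cut the
result into $T=n/(qs)$ symbols of $Bqs$ bits each. Distinct codewords differ in
at least $\gamma T$ symbols. Apply Lemma~\ref{words} to $\mathcal G$ and the
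classes $E_i=[T]\times\{i\}$, for which $\theta=0$. This gives a
$(K,4\eta/\gamma)$-lossless family of $\beta q$ maps
$\{0,1\}^n\to\{0,1\}^{n/q}$. Composing $j$ such families gives, for every
multiple $n$ of $q^js$, a $(K,4j\eta/\gamma)$-lossless family
$$
\mathcal F_j(n)\quad\mbox{of $(\beta q)^j$ maps}\quad
\{0,1\}^n\to\{0,1\}^{n/q^j}.
$$

\smallskip\noindent{\em Case 1: $n<q^rs$.}
If $n<s$, use $\mathcal H_n$. Otherwise let $j<r$ be the largest integer with
$q^js\leq n$, and pad $n$ to the next multiple $n'\leq2n$ of $q^js$. Compose
$\mathcal F_j(n')$ with $\mathcal H_p$, where $p=n'/q^j\leq qs$. The error is at
most $4r\eta/\gamma+\eta\leq\epsilon$, and the number of maps is
$(\beta q)^j\cdot O(p)=O(n)$.

\smallskip\noindent{\em Case 2: $n\geq q^rs$.}
Pad $n$ to $n'=u^2q^rs\leq4n$, with $u$ an integer. Encode by (C) and cut into
$T=Bu^2$ symbols of $q^rs$ bits each. On these symbols we use
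$\mathcal F_r(q^rs)$, which consists of $\Delta=(\beta q)^r$ maps into
$\{0,1\}^s$.

Let $a=\lceil\frac12\log(4K/(\gamma\eta))\rceil$. Then
$$
4^{9a}\leq\bigl(16K/(\gamma\eta)\bigr)^9\leq\beta^{18}q^r\leq\Delta .
$$
As $\Delta$ is a power of two, we can make the graph (E) on $[T]$
$\Delta$-regular by repeating all its edges equally often. Number the edges at
each vertex. Let $E_y$ consist of the pairs $(l,i)$ such that the $i$-th edge
at $l$ leads to $y$. This gives $T$ classes of size $\Delta$.

Let $W$ be the normalized adjacency matrix, and let $I\subseteq[T]$ have
density $\mu\geq\gamma$. The fraction of $E_y$ that lies in $I\times[\Delta]$
is $(W1_I)(y)$, and $\|W1_I-\mu\mathbf 1\|_2^2\leq4^{-a}\mu T$. By Chebyshev's
inequality, \eqref{sample} fails for at most $4\cdot4^{-a}T/\mu\leq\eta T/K$
classes. So Lemma~\ref{words} gives a
$(K,16r\eta/\gamma^2+\eta)$-lossless family of $T$ maps
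$\{0,1\}^n\to\{0,1\}^{\Delta s}$.

Compose this family with $\mathcal F_r(\Delta s)$, which leaves
$p=\beta^rs$ bits, and then with $\mathcal H_p$. The total error is at most
$16r\eta/\gamma^2+4r\eta/\gamma+2\eta\leq\epsilon$. The number of maps is
$T\cdot\Delta\cdot O(p)=O(Tq^rs)=O(n)$.

In both cases, once the tables of $\mathcal G$ and $\mathcal H_p$ are known, a
value is computed by $\poly(n,K)$ operations and table lookups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Apply Theorem~\ref{long} with $K=2k$, $n=\lceil\log m\rceil$ and
$\epsilon=1/8$, and restrict the maps to $m$ points. The number of maps times
the size of the range is $O(k\log m)$. This is at most $d$ if $c\leq1$ is small
enough, and then Lemma~\ref{polytope} applies.

If $m\geq2^{d^{1/2+\delta}}$, then $k\leq d^{1/2-\delta}$. Hence
$k^{1+\delta}\leq d^{1/2}\leq\log m$, and the running time is polynomial in
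$m$. Moreover $d\leq(\log m)^2$, so $\log m=O(1+\log(m/d))$.
\end{proof}

\section{Polytopes with few vertices}

We now turn to sets that are large but have density $2^{-b}$ in the domain. A
random family needs $O(b)$ maps.

\begin{theorem}\label{dense}
Fix $\epsilon\in(0,1)$. For every power of two $K$ and every integer $b\geq16$
there is a $(K,\epsilon)$-lossless family of at most
$b\cdot2^{O(\sqrt{\log b\,\log\log b})}$ maps from a set of size $2^bK$ to a
set of size $O(K\log^2b)$. It can be tabulated deterministically in time
$2^{2^{O(b)}}\poly(K)$.
\end{theorem}

The zig-zag approach of \cite{CRVW} first spreads a set evenly over many small
blocks and then compresses each block by a family found by search. Each of the
two operations needs about $b$ maps. They must be chosen independently, because
the contents of a block depend on how the set was spread, and this costs $b^2$
maps. We instead perform both operations in many short rounds. In each round,
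a single index selects both the compression of the old blocks and the way they
are grouped into new blocks. This is legitimate because the old blocks do not
depend on that index.

Fix $K$. We consider maps into a product $U\times P$, and call the two
coordinates the {\em block} and the {\em position}. A family
$h_y:X\to U\times P$ is {\em $(\eta,L)$-balanced} if for every $S\subseteq X$
with $|S|\leq K$ there are subsets $S_y\subseteq S$ such that
\begin{itemize}
\item the average of $|S_y|$ is at least $(1-\eta)|S|$;
\item $h_y$ is injective on $S_y$;
\item $h_y$ sends at most $L$ elements of $S_y$ to any one block.
\end{itemize}

Blocks will be regrouped by walks on an expander, using the following standard
estimate, which goes back to \cite{AKS}. A walk in a multigraph includes the
choice of its edges.

\begin{lemma}\label{walk}
Let $G$ be a regular multigraph whose normalized adjacency matrix $W$ has norm
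at most $\mu$ on the vectors orthogonal to the constants. Let
$T_1,\ldots,T_n$ be sets of vertices of density at most $\mu_0\leq\mu$, and let
$t\geq1$. The fraction of walks $(u_1,\ldots,u_n)$ with $u_i\in T_i$ for at
least $t$ indices $i$ is at most $\binom nt\mu_0(2\mu)^{t-1}$.
\end{lemma}

\begin{proof}
Let $\Pi_i$ be the coordinate projection onto $T_i$. Splitting $W^l$ into its
actions on the constants and on their orthogonal complement shows that
$\|\Pi_iW^l\Pi_j\|\leq\mu_0+\mu\leq2\mu$ for $l\geq1$. For fixed
$i_1<\cdots<i_t$, the fraction of walks that visit the $t$ corresponding sets
at these times is
$$
|V(G)|^{-1}\,\mathbf 1^{\mathsf T}\,\Pi_{i_1}W^{i_2-i_1}\Pi_{i_2}\cdots
W^{i_t-i_{t-1}}\Pi_{i_t}\mathbf 1\leq\mu_0(2\mu)^{t-1}.
$$
Sum over the choices of indices.
\end{proof}

The next lemma describes one round.

\begin{lemma}\label{round}
Let $G$ be a regular multigraph on a set $U'$, satisfying the hypothesis of
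Lemma~\ref{walk} with $\mu=2^{-a'}$. Let $U$ be the set of walks
$u=(u_1,\ldots,u_n)$ in $G$. Put $L=2^aK/|U|$ and $L'=2^{a'}K/|U'|$, and assume
that $\theta\in(0,1)$ satisfies
\begin{equation}\label{cond}
\frac{2e}{\theta2^{a'}}\leq1,\qquad
2^a\left(\frac{2e}{\theta2^{a'}}\right)^{\theta n}\leq\theta .
\end{equation}
Suppose that $h_y:X\to U\times P$ is an $(\eta,L)$-balanced family and that
$g_1,\ldots,g_n:P\to Q$ is $(L,\theta)$-lossless. Then there is an
$(\eta+3\theta,L')$-balanced family of maps $X\to U'\times P'$, with $n$ times
as many members and with $|P'|=|Q||U|/|U'|$.
\end{lemma}

\begin{proof}
Since $G$ is regular, each map $u\mapsto u_i$ has fibers of size $F=|U|/|U'|$.
Choose $\iota_i:U\to[F]$ so that $u\mapsto(u_i,\iota_i(u))$ is a bijection. Put
$P'=[F]\times Q$ and define
$$
h_{y,i}(x)=\bigl(u_i,\ (\iota_i(u),g_i(p))\bigr),
\quad\mbox{where }h_y(x)=(u,p).
$$
Fix $S$ and $y$, and let $s=|S_y|$. We obtain $S_{y,i}$ by two deletions from
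$S_y$.

First, the elements of $S_y$ in a block $u$ occupy at most $L$ positions, all
distinct. In each block keep one element for each value that $g_i$ takes on
these positions. This deletes at most $\theta s$ elements on average over $i$.
The map $h_{y,i}$ is injective on the rest, because its value determines $u$.

Second, let $T_i$ be the set of $u'\in U'$ such that more than $L'$ elements
of $S_y$ have $u_i=u'$, and delete all elements with $u_i\in T_i$. The density
of $T_i$ is at most $s/(L'|U'|)=(s/K)2^{-a'}$. Put $t=\lceil\theta n\rceil$, so
that $\binom nt\leq(e/\theta)^t$. By Lemma~\ref{walk} and \eqref{cond}, the
number of walks with $u_i\in T_i$ for at least $t$ indices is at most
$$
|U|\,\frac sK\left(\frac{2e}{\theta2^{a'}}\right)^t
\leq|U|\,\frac sK\,\theta2^{-a}=\frac{\theta s}L .
$$
These walks are the blocks of at most $\theta s$ elements of $S_y$. Every other
element is deleted for at most $t-1<\theta n$ indices $i$. So the second
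deletion removes at most $2\theta s$ elements on average over $i$. Afterwards
no new block contains more than $L'$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
By enlarging the domain we may assume that $b$ exceeds any given constant.
Define
\begin{gather*}
J=\left\lceil\sqrt{\log b/\log\log b}\,\right\rceil,\qquad
\theta_j=\frac{\epsilon}{10(j+1)^2},\qquad
A=\left\lceil2\log\frac{2e}{\theta_J}\right\rceil,\\
\rho=\left\lceil(b/A)^{1/J}\right\rceil,\qquad
a_j=A\rho^{J-j},\qquad n_j=\lceil4\rho/\theta_j\rceil
\qquad(0\leq j\leq J).
\end{gather*}
For large $b$ we have $\rho\geq2J+1$, and hence $b\leq a_0\leq2b$. The choice of
$A$ gives $a_i\geq4$ and
\begin{equation}\label{slack}
\frac{2e}{\theta_j2^{a_i}}\leq2^{-a_i/2}\qquad(0\leq i,j\leq J).
\end{equation}

Let $|U_0|$ be the power of four in $\{K/2,K\}$, and for $j<J$ put
$$
|U_{j+1}|=|U_j|\cdot4^{-9a_{j+1}(n_j-1)} .
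$$
The total exponent here is at most
$\sum_{j<J}36a_j/\theta_j=O\bigl(b\sum_j(j+1)^2\rho^{-j}\bigr)=O(b)$. If the
formula gives $|U_J|<1$, then $K\leq2^{O(b)}$, and Lemma~\ref{search} proves
the theorem directly. Otherwise every $|U_j|$ is a power of four and
$1\leq K/|U_j|\leq2^{O(b)}$. We then identify $U_j$ with the set of walks with
$n_j$ vertices in the graph (E) on $U_{j+1}$ with parameter $a_{j+1}$.

Put $L_j=2^{a_j}K/|U_j|$ and $\eta_j=3\sum_{i<j}\theta_i<\epsilon/2$. We
construct by induction an $(\eta_j,L_j)$-balanced family of $\prod_{i<j}n_i$
maps into $U_j\times P_j$, where
\begin{equation}\label{positions}
|P_j|\leq2^{2\rho a_j}K/|U_j| .
\end{equation}
For $j=0$ take $|P_0|=L_0$ and a single injection of the domain into
$U_0\times P_0$. This is possible because $a_0\geq b$.

For the inductive step take $|Q_j|=2^{a_j}L_j$. By \eqref{slack} and
\eqref{positions},
$$
\theta_jn_j\log\frac{\theta_j|Q_j|}{eL_j}\geq4\rho\cdot\frac{a_j}2
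\geq\log\frac{4e|P_j|}{L_j}.
$$
So Lemma~\ref{search} gives an $(L_j,\theta_j)$-lossless family of $n_j$ maps
$P_j\to Q_j$. Condition \eqref{cond} holds with $a=a_j$ and $a'=a_{j+1}$,
since by \eqref{slack}
$$
2^{a_j}\left(\frac{2e}{\theta_j2^{a_{j+1}}}\right)^{\theta_jn_j}
\leq2^{a_j-2\rho a_{j+1}}=2^{-a_j}\leq\theta_j .
$$
Lemma~\ref{round} now gives the next family, with
$|P_{j+1}|=2^{2a_j}K/|U_{j+1}|$. As $a_j=\rho a_{j+1}$, this satisfies
\eqref{positions}.

Finally, use Lemma~\ref{search} to find an $(L_J,\epsilon/2)$-lossless family
of $O(\rho A)$ maps $g:P_J\to Q$, where $|Q|=\lceil4eL_J/\epsilon\rceil$.
Compose the $J$-th balanced family with the maps $(u,p)\mapsto(u,g(p))$.
Applying losslessness in each block shows that the image of $S$ has average
size at least $(1-\epsilon/2)(1-\eta_J)|S|\geq(1-\epsilon)|S|$.

The range has size $|U_J||Q|=O(2^AK)=O(J^4K)=O(K\log^2b)$. The number of maps
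is at most
$$
O(\rho A)\prod_{j<J}\frac{5\rho}{\theta_j}
=O(\rho\,a_0)\,(50/\epsilon)^J(J!)^2
=b\cdot\rho\cdot2^{O(J\log J)} .
$$
Both $\log\rho$ and $J\log J$ are $O(\sqrt{\log b\,\log\log b})$. All the sets
$P_j$, $Q_j$ and $Q$ have size $2^{O(b)}$, so the searches take time
$2^{2^{O(b)}}$. The rest of the tabulation takes time $2^{O(b)}\poly(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
Write $\omega(t)=\sqrt{\log t\,\log\log t}$. Let $K$ be the power of two with
$2k\leq K<4k$, and let $b=\lceil(C+2)t\rceil$. Since
$2k\geq d/(t2^{C\omega(t)})$, we have
$$
\log(m/K)\leq t+\log t+C\omega(t)\leq b .
$$
So Theorem~\ref{dense} with $\epsilon=1/8$ gives a $(2k,1/8)$-lossless family
on $[m]$. The number of maps times the size of the range is at most
$kb\,2^{C_0\omega(b)}$, where $C_0$ is an absolute constant. Now
$b\leq(C+3)t$ and $\omega(b)=O(\log C)\cdot\omega(t)$. Hence, for $C$ large
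enough, this product is at most $kt\,2^{C\omega(t)}\leq d$, and
Lemma~\ref{polytope} applies. The bound on the running time follows from
$b=O(t)$.
\end{proof}

\section{Concluding remarks}

The matrices above give more than neighborliness. By \eqref{nsp} and the usual
argument \cite{BGIKS}, $\ell_1$-minimization recovers any $x\in\R^m$ from $Ax$
with $\ell_1$-error at most six times the $\ell_1$-distance from $x$ to the
$k$-sparse vectors. Theorem~\ref{long} thus gives explicit stable sparse
recovery from the optimal number $O(k\log m)$ of measurements whenever
$k\leq(\log m)^{1-\delta}$. Read modulo $2$, the matrices of
Theorem~\ref{dense} define expander codes in the sense of \cite{SS}. For each
fixed small $\alpha$ these have relative distance $\alpha$ and redundancy
$\alpha(\log(1/\alpha))^{1+o(1)}$, whereas the optimal redundancy has order
$\alpha\log(1/\alpha)$.

Three problems remain. The first is to remove the factor $t^{o(1)}$ from
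Theorem~\ref{few}. The second is to treat $m$ polynomial in $d$. In Section~4
the only expensive step is the search for lossless families on $(m/d)^{O(1)}$
points. Avoiding it is closely related to the construction of polynomially
unbalanced lossless expanders of small degree; see \cite{AK}. The third is the
stronger problem, also raised in \cite{LN}, of constructing the almost
Euclidean sections of Ka\v sin and of Garnaev and Gluskin. Our argument
controls only $\ell_1$-norms and does not produce such sections.

\end{document}
```

Correction: in the Introduction, "Porat and Rothblum" should read "Porat and Rothschild", as in the bibliography.
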